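\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=20truemm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{rle}{Rule}
\newtheorem{prc}{Procedure}
\newcommand{\stmt}[3]{\vspace{3mm}\hrule\vspace{1mm}\begin{#1}[#2] #3\end{#1}\vspace{1mm}\hrule\vspace{3mm}}
\newcommand{\pf}[1]{\par\medskip\noindent\underline{\it #1}: }
\newcommand{\done}{$\qquad\blacksquare$\par\medskip}
\newcommand{\Cw}{\mathrm{Cword}}
\newcommand{\Lk}{\mathrm{Link}}
\newcommand{\Md}{\mathrm{Mode}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}
\title{A Short Proof of the Optimality of Cost Updating for\\ $N$-bit-delay Almost Instantaneous Fixed-to-Variable-Length Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Sugiura, Nishino, Yasuda, Kamamoto, and Moriya on the construction of $N$-bit-delay almost instantaneous fixed-to-variable-length (AIFV) codes.
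The theorem states that their cost updating stops after finitely many iterations with a code that is optimal for the modes it uses.
To prove termination, we inspect only one code tree per iteration: a tree of the candidate output whose cost has risen the most and which links to a tree whose cost has risen less.
Such a tree exists whenever a stopping test after the first one fails, and it shows in one line that the expected code length has strictly decreased.
The same line covers forests with any number of closed sets, which previously needed a second proof.
The companion results on optimality for fixed modes, global optimality, and symmetry follow from the same tools.
\end{abstract}

\section{Introduction}
In lossless compression of a memoryless source, Huffman codes \cite{huffman} are the best symbol-wise codes that use one code tree.
Shorter codes become possible when the encoder may switch among several trees and the decoder may read a few bits ahead.
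Almost instantaneous fixed-to-variable-length (AIFV) codes \cite{aifv} and AIFV-$m$ codes \cite{aifvm} are built on this idea, and $N$-bit-delay AIFV codes \cite{general} are its general form.

The trees of such a code cannot be designed separately, since the links of each tree affect how often the others are used.
The usual remedy is to charge a cost for linking to each tree, to optimize the trees one by one under these costs, and then to update the costs \cite{aifv,fujita}.
In the language of Markov decision processes, this is a form of Howard's policy iteration \cite{howard,puterman}.

Sugiura {\it et al}.~\cite{source} applied the method to $N$-bit-delay AIFV codes.
Their main theorem says that the iteration stops and that its output is \emph{E-optimal}, that is, optimal for the modes it uses.
They first prove this when every tree can reach the initial tree.
A second proof, based on a block triangular form of the transition matrix, treats a generalized update without that assumption.
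Each proof shows that the expected code length does not increase and then excludes equality by contradiction.

The closest later work is by Dolatabadi, Golin, and Zamani \cite{dgz}, who prove termination by examining a coordinate where the cost increases the most.
However, they assume that every candidate tree links directly to the initial tree, which is false for $N$-bit-delay AIFV codes.
They also need a second monotone quantity for the case of equality, and a proposition from the theory of the Markov-chain polytope \cite{polytope}.

The aim of this paper is to prove both forms of the theorem by one argument in which the case of equality never arises.
We keep the idea of examining one coordinate but choose it differently.
We maximize the increase of the cost only over the trees about to be output, and we take a maximizer that links to a non-maximizer.
This choice gives a strict inequality at once and needs no assumption on reachability.

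Section \ref{sec:pre} fixes the notation, and Section \ref{sec:code} recalls the codes.
Section \ref{sec:opt} states the construction problem and the procedures, proves the main theorem, and compares the proof with earlier ones.
Section \ref{sec:prop} derives the structural properties of optimal codes.
No result of \cite{source} is used in the proofs.

\section{Preliminaries}
\label{sec:pre}
We use the following notation.
\begin{itemize}
\item $\mathbb{A}_M$: The source alphabet, of size $M$.
\item $p(a)$: The probability of $a\in\mathbb{A}_M$. As usual, symbols that never occur are removed, so $p(a)>0$.
\item $|w|$, $w\oplus w'$, $\lambda$: The length of a binary string, concatenation, and the empty string.
\item $\neg$: The exchange of 0 and 1 in a string, or in all strings of a set.
\item $\mathbb{BM}_N$: The set of \emph{basic modes}. A basic mode is obtained from a set of $N$-bit strings, in which both first bits occur, by replacing a pair $w\oplus0$, $w\oplus1$ with $w$ as long as possible. We only need that $\mathbb{BM}_N$ is a finite family of non-empty prefix-free sets and is closed under $\neg$.
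\end{itemize}
For a finite Markov chain with transition matrix $P$, we use these terms.
\begin{itemize}
\item A state $k$ \emph{can reach} $k'$ if a path of transitions of positive probability, possibly empty, leads from $k$ to $k'$.
\item A set of states is \emph{invariant} if no such transition leaves it.
\item A \emph{closed set} is a non-empty invariant set whose states can all reach each other.
\item A \emph{stationary distribution} is a probability vector $\bm\Pi$ with $\bm\Pi^{\rm t}P=\bm\Pi^{\rm t}$.
\end{itemize}
The only outside facts we need are the elementary ones behind the definition of expected code length \cite[Chapter 1]{levin}.
Every state can reach a closed set.
Each closed set $B$ supports exactly one stationary distribution $\bm\Pi_B$, which is positive on all of $B$.
Every stationary distribution is a convex combination of the $\bm\Pi_B$.

\section{$N$-bit-delay AIFV codes}
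\label{sec:code}
\subsection{Linked code forest}
A \emph{code forest} on a finite non-empty index set $S$ is a family $T=\{T_k\mid k\in S\}$ of code trees
\[
T_k=(\Cw_k,\Lk_k,\Md_k).
\]
Here, $\Cw_k$ maps symbols to binary strings, $\Lk_k$ maps symbols to $S$, and $\Md_k\in\mathbb{BM}_N$.
On reading a symbol $a$ in $T_k$, the encoder writes $\Cw_k(a)$ and moves to the tree with index $\Lk_k(a)$.
The initial tree is normally $T_0$, with mode $\{\lambda\}$.

\subsection{Rules of code forests}
For decodability, every tree of a forest is required to be admissible in the following sense \cite{general,source}.
\stmt{rle}{Admissible code tree}{
Consider the strings $\Cw_k(a)\oplus q$ for $a\in\mathbb{A}_M$ and $q\in\Md_{\Lk_k(a)}$.
\begin{enumerate}
\item The string of one pair $(a,q)$ is never a prefix of the string of another pair.
\item Each of the strings has a prefix in $\Md_k$.
\end{enumerate}
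}
The admissibility of a tree thus depends on the other trees only through their modes.
Moreover, any mode and any links can be realized by an admissible tree: take one string of the mode and append distinct strings of equal length to get the codewords.

\section{Code construction problem}
\label{sec:opt}
\subsection{Formal definition and classes of optimality}
A forest $T$ determines a vector $\bm L$ and a transition matrix $P$ by
\[
L_k=\sum_a p(a)\,|\Cw_k(a)|,\qquad P_{k,k'}=\sum_{a:\,\Lk_k(a)=k'}p(a).
\]
Its \emph{expected code length} is $\bm\Pi^{\rm t}\bm L$, where $\bm\Pi$ is a stationary distribution.
If there are several, the choice depends on the initial tree, and our bounds will hold for every choice.
The trees of a closed set $B$ form a forest of their own, with expected code length $\bar L_B=\bm\Pi_B^{\rm t}\bm L$.

\stmt{dfn}{Optimality classes \cite{source}}{
Let a mode be prescribed for each index in $S=\{0,\dots,K-1\}$. A forest is
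\begin{itemize}
\item \emph{G-optimal} if its expected code length is the minimum over all forests, with any number of trees and any basic modes;
\item \emph{F-optimal} if it attains the minimum among the forests on $S$ with the prescribed modes;
\item \emph{E-optimal} if, for some $A\subseteq S$, it attains the minimum among the forests on $A$ with the prescribed modes.
\end{itemize}
}
A forest on $A\subseteq S$ can be \emph{padded} to a forest on $S$ by adding trees whose links all point into $A$.
The added trees have stationary probability zero, so the expected code length does not change.
We call a forest on $A$ F-optimal when its padding is.

\subsection{Construction problem decomposition}
For a forest $T$ and a real vector $\bm x$ of costs, put $\bm f(T,\bm x)=\bm L+P\bm x-\bm x$. Its $k$-th element
\begin{equation}
\label{eq:f}
f_k(T,\bm x)=\sum_a p(a)\left(|\Cw_k(a)|+x_{\Lk_k(a)}\right)-x_k
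\end{equation}
involves no tree other than $T_k$. Up to the constant $x_k$, it is the tree-wise objective of \cite{source}.
It has a minimum over the admissible trees, since only finitely many trees keep it below a given bound.
For every stationary distribution $\bm\Pi$ of $T$ and every $\bm x$, the costs cancel on average:
\begin{equation}
\label{eq:avg}
\bm\Pi^{\rm t}\bm f(T,\bm x)=\bm\Pi^{\rm t}\bm L .
\end{equation}

The two procedures of \cite{source} read as follows in this notation.
\stmt{prc}{Generalized cost updating}{
\label{prc:gen}
The input consists of $K$ and the prescribed modes.
\begin{enumerate}
\item Choose any $\bm C^{(0)}\in\mathbb{R}^K$ and set $i=1$.
\item For each $k$, let $T^{(i)}_k$ be any admissible tree of the prescribed mode that minimizes $f_k(\,\cdot\,,\bm C^{(i-1)})$.
\item Choose a reference index $r_B$ in each closed set $B$ of $T^{(i)}$. Let $A^{(i)}$ be a closed set with the largest $\bar L_B$, and call this value $\bar L^{(i)}$.
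\item Let $\bm C^{(i)}$ be the solution $\bm C$ of
\begin{equation}
\label{eq:cost}
\left\{
\begin{array}{ll}
C_{r_B}=0 & \text{for each closed set $B$},\\
f_k(T^{(i)},\bm C)=\bar L_B & \text{for each closed set $B$ and each $k\in B\setminus\{r_B\}$},\\
f_k(T^{(i)},\bm C)=\bar L^{(i)} & \text{for each $k$ in no closed set}.
\end{array}
\right.
\end{equation}
\item If $\bm C^{(i)}-\bm C^{(i-1)}$ is constant on $A^{(i)}$, output $\{T^{(i)}_k\mid k\in A^{(i)}\}$. Otherwise, increase $i$ by one and go to b.
\end{enumerate}
}
If every tree can reach $T^{(i)}_0$, there is only one closed set. It contains $0$ and is the support of the unique stationary distribution. The basic procedure is meant for this case.
\stmt{prc}{Basic cost updating}{
\label{prc:basic}
Run Procedure \ref{prc:gen} with the reference index $0$, but stop in step e only if $\bm C^{(i)}-\bm C^{(i-1)}$ is zero on $A^{(i)}$.
}
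These are the procedures of Appendix A and Section 4.3 of \cite{source}, respectively.
The update formulas given there solve Eq.~(\ref{eq:cost}) with explicit inverses, block by block in the generalized case.
The generalized stopping test is written there as $C^{(i)}_k=C^{(i-1)}_k-C^{(i-1)}_r$ for all $k\in A^{(i)}$, where $r=r_{A^{(i)}}$. This is the test of step e because $C^{(i)}_r=0$.

\subsection{Optimality guaranteed by cost updating}
The following statement contains both the main theorem of \cite[Section 4.4]{source} and its extension in \cite[Appendix A]{source}.
\stmt{thm}{E-optimality of cost updating}{
\label{thm:main}
For any initial costs and any way of breaking ties, Procedure \ref{prc:gen} stops within $K^{KM}+1$ iterations and outputs an E-optimal forest.
The same holds for Procedure \ref{prc:basic} if every tree can reach $T^{(i)}_0$ in every iteration.
}
We use two lemmas. The first is the familiar maximum principle for Markov chains, and the second justifies step d.
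\stmt{lmm}{Leaving a maximum}{
\label{lmm:max}
Let $A$ be invariant, and suppose that a state maximizing $\bm x$ over $A$ can reach a state where $\bm x$ is smaller.
Then some $k$ maximizing $\bm x$ over $A$ satisfies $(P\bm x)_k<x_k$.
}
\pf{Proof}
Take the first transition $k\to k'$ of the path along which $\bm x$ changes.
Then $x_k$ is the maximum over $A$, all successors of $k$ lie in $A$, and $x_{k'}<x_k$.
Hence the weighted mean $(P\bm x)_k$ is less than $x_k$.
\done

\stmt{lmm}{Updated costs}{
\label{lmm:cost}
Whatever the forest $T^{(i)}$ is, Eq.~(\ref{eq:cost}) has exactly one solution, and its second line also holds for $k=r_B$. In particular,
\begin{equation}
\label{eq:level}
f_k(T^{(i)},\bm C^{(i)})\le\bar L^{(i)}\quad\text{for all $k$, with equality for $k\in A^{(i)}$.}
\end{equation}
}
\pf{Proof}
There are $K$ linear equations in $K$ unknowns.
A solution $\bm x$ of the homogeneous system is zero at the reference indices and satisfies $(P\bm x)_k=x_k$ elsewhere.
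Every state can reach a reference index.
So, if $\bm x$ had a positive element, {\it Lemma \ref{lmm:max}} with $A=S$ would give a $k$ with $x_k>0$ and $(P\bm x)_k<x_k$, which is impossible.
The same applies to $-\bm x$. Thus $\bm x=\bm 0$, and the system is non-singular.

By Eq.~(\ref{eq:avg}), the numbers $f_k(T^{(i)},\bm C^{(i)})-\bar L_B$ for $k\in B$ have mean zero under $\bm\Pi_B$.
They vanish for $k\neq r_B$, and $r_B$ has positive weight, so the remaining one vanishes too.
\done

\pf{Proof of Theorem \ref{thm:main}}
In iteration $i$, write $A=A^{(i)}$ and $\bm D=\bm C^{(i)}-\bm C^{(i-1)}$, and let $P$ be the transition matrix of $T^{(i)}$.
Substituting $\bm C^{(i-1)}=\bm C^{(i)}-\bm D$ into $\bm f$ and using Eq.~(\ref{eq:level}), we get
\begin{equation}
\label{eq:key}
f_k(T^{(i)},\bm C^{(i-1)})=\bar L^{(i)}+D_k-(P\bm D)_k\qquad(k\in A).
\end{equation}
We show three claims.
\begin{enumerate}
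\item If $\bm D$ is constant on $A$, the forest $\{T^{(i)}_k\mid k\in A\}$ is E-optimal.
\item If $\bm D$ is not constant on $A$ and $i\ge2$, then $\bar L^{(i)}<\bar L^{(i-1)}$.
\item The links of $T^{(i)}$ determine $\bar L^{(i)}$.
\end{enumerate}

{\bf a}. Since $A$ is invariant, the right-hand side of Eq.~(\ref{eq:key}) equals $\bar L^{(i)}$.
Let $T^*$ be any forest on $A$ with the prescribed modes.
Each of its trees was a candidate in the tree-wise minimization, so $f_k(T^*,\bm C^{(i-1)})\ge\bar L^{(i)}$ for all $k\in A$, the costs being restricted to $A$.
By Eq.~(\ref{eq:avg}), the expected code length of $T^*$ is at least $\bar L^{(i)}$.
\medskip

{\bf b}. The states of $A$ can all reach each other, so {\it Lemma \ref{lmm:max}} gives a $k\in A$ with $(P\bm D)_k<D_k$. For this $k$,
\begin{equation}
\label{eq:descent}
\bar L^{(i)}\;<\;f_k(T^{(i)},\bm C^{(i-1)})\;\le\;f_k(T^{(i-1)},\bm C^{(i-1)})\;\le\;\bar L^{(i-1)},
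\end{equation}
by Eq.~(\ref{eq:key}), the minimality of $T^{(i)}_k$, and Eq.~(\ref{eq:level}) for iteration $i-1$, in this order.
\medskip

{\bf c}. The links determine $P$, and hence the closed sets and their stationary distributions.
They also determine $\bm L$: a minimizer of Eq.~(\ref{eq:f}) has the least $L_k$ among the admissible trees with its mode and links, and this least value does not depend on the costs.
\medskip

In either procedure, a passed test means that $\bm D$ is constant on $A$, so the output is E-optimal by claim a.
A failed test with $i\ge2$ means that $\bm D$ is not constant on $A$; for {\it Procedure \ref{prc:basic}}, this is because $0\in A$ and $D_0=0$.
If the first $n$ tests fail, claim b therefore gives $\bar L^{(1)}>\dots>\bar L^{(n)}$.
There are $K^{KM}$ ways to choose the links, so $n\le K^{KM}$ by claim c.
\done

The optimality checks of \cite[Section 4.4 and Appendix A]{source} follow in the same way.
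\stmt{thm}{F-optimality check}{
\label{thm:check}
If $\bm C^{(i)}=\bm C^{(i-1)}$ in either procedure, the trees of a closed set of $T^{(i)}$ with the smallest $\bar L_B$ form an F-optimal forest.
In Procedure \ref{prc:basic}, this forest is the output.
}
\pf{Proof}
For any forest $T^*$ on $S$ with the prescribed modes and any $k$, minimality and {\it Lemma \ref{lmm:cost}} give
$f_k(T^*,\bm C^{(i)})\ge f_k(T^{(i)},\bm C^{(i)})\ge\min_B\bar L_B$.
Now apply Eq.~(\ref{eq:avg}) to $T^*$.
\done

\subsection{Relationship with conventional proofs}
Equation (\ref{eq:avg}), the evaluation of costs by a linear system, and the lower bound in claim a are standard in policy iteration \cite{howard,puterman} and also appear in \cite{source}.
The simplification lies in the proof of termination, which takes up most of the earlier arguments.

The proofs in \cite{source} average the tree-wise inequalities under a stationary distribution to get $\bar L^{(i)}\le\bar L^{(i-1)}$.
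They then assume equality and reach a contradiction through the invertibility of a submatrix, for which an outside theorem is cited.
Both stages are repeated in permuted block form for the generalized procedure.
Equation (\ref{eq:descent}) replaces all four stages.
From the previous iteration it needs only the upper bound in Eq.~(\ref{eq:level}), which holds at every index, so it does not matter how the closed sets change between iterations.
In addition, claim c makes the finiteness argument precise. There are infinitely many forests, and \cite{source} obtains finiteness by setting aside trivial cases that it does not specify.

The textbook proof for chains with one closed set \cite[Section 8.6]{puterman} also consists of an average followed by an analysis of equality.
The textbook algorithm for several closed sets \cite[Section 9.2]{puterman} uses two nested improvement steps, and so is not {\it Procedure \ref{prc:gen}}.

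The proof in \cite[Lemma 1 and Theorem 1]{dgz} contains a weak form of the chain in Eq.~(\ref{eq:descent}), and the idea of using a single coordinate is due to that work.
It selects the coordinate through a partition of the cost space into cones, which amounts to maximizing $\bm D$ over all indices.
Strictness comes from the assumption $P_{k,0}>0$ and may be lost when the maximizer is $0$. That case is handled by a separate descent of the cost vector.
Under this assumption, \cite{dgz} obtains the stronger conclusion that the whole cost vector eventually repeats.

The assumption fails for the present codes.
For $N=3$ and $M=2$, take the codewords $0$ and $1$, linked to trees of modes $\{01,1\}$ and $\{0,10\}$, respectively.
This is an admissible tree of mode $\{001,01,10,110\}$ with no link to $T_0$.
In our proof, the failed stopping test itself supplies the link that makes the inequality strict, so neither the assumption nor the second descent is needed.

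\section{General properties of optimal $N$-bit-delay AIFV codes}
\label{sec:prop}
We finally recover the three structural theorems of \cite[Section 5]{source}.
Redirecting links to a cheaper tree of the same mode and adding a flipped copy are ideas of that paper.
Hashimoto and Iwata proved the reduction to one table per mode for code-tuples earlier \cite{hi1}, and later treated a larger group of symmetries \cite{hi2}.
Here, we merge all duplicate trees at once, without optimizing any tree again and without assuming that an optimum exists.
\stmt{thm}{Single trees, generality, and symmetry}{
\label{thm:struct}
For any $N$ and any source distribution, the following hold.
\begin{enumerate}
\item Any forest can be replaced, without increasing the expected code length, by one that uses a subset of its modes, each only once.
\item An F-optimal forest for the list of all basic modes exists, and every such forest is G-optimal.
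\item Some G-optimal forest has the following property: if $k\neq k'$ and $\Md_k=\neg\Md_{k'}$, then $\Cw_k(a)=\neg\Cw_{k'}(a)$ and $\Md_{\Lk_k(a)}=\neg\Md_{\Lk_{k'}(a)}$ for all $a$.
\end{enumerate}
}
\pf{Proof}
{\bf a}. Let $\ell$ be the expected code length of the given forest.
It is a convex combination of the $\bar L_B$, so some closed set has $\bar L_B\le\ell$.
Let $T$ be the forest on that set. {\it Lemma \ref{lmm:cost}} gives costs $\bm C$ with $f_k(T,\bm C)\le\ell$ for all $k$.
For each mode that occurs, keep one tree of least cost, and redirect every link to the kept tree with the same mode as its target.
The kept trees remain admissible, and none of their values $f_k$ increases.
By Eq.~(\ref{eq:avg}), the new forest has expected code length at most $\ell$.
\medskip

{\bf b}. For fixed modes the minimum exists, since there are finitely many choices of links and, for each choice, every $L_k$ can be minimized separately.
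By part a and padding, every forest is matched or beaten by one with exactly one tree of each basic mode.
\medskip

{\bf c}. Apply the construction of part a to a G-optimal forest.
Before selecting the trees, add a disjoint copy of $T$ with all codewords and modes flipped, with links inside the copy, and with the same costs.
The bound $f_k\le\ell$ holds in the copy too.
For each pair of distinct modes exchanged by $\neg$, we can now choose the two trees of least cost to be flipped copies of each other.
Redirection changes neither the codewords nor the modes of the link targets, so the resulting forest is G-optimal and has the stated property.
If a tree of mode $\{\lambda\}$ is required and is missing, padding with one preserves the property, since $\neg\{\lambda\}=\{\lambda\}$.
\done

\section{Conclusions}
We proved that cost updating for $N$-bit-delay AIFV codes stops with an E-optimal forest, treating its basic and generalized forms together.
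If the costs of the candidate output all change by the same amount, that output is optimal for its modes.
If they do not, one tree shows that the expected code length has strictly decreased.
The maximum principle that finds this tree also shows that the update is well defined.
The same cost equations give the F-optimality check, the sufficiency of one tree per mode, and the symmetry of optimal codes.
The bound on the number of iterations is only a count of the possible links, and we make no claim that it is tight.

\begin{thebibliography}{99}
\bibitem{huffman} D.~A. Huffman, ``A method for the construction of minimum-redundancy codes,'' \emph{Proc. IRE}, vol.~40, no.~9, 1952.
\bibitem{aifv} H. Yamamoto, M. Tsuchihashi, and J. Honda, ``Almost instantaneous fixed-to-variable length codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~12, 2015.
\bibitem{aifvm} W. Hu, H. Yamamoto, and J. Honda, ``Worst-case redundancy of optimal binary AIFV codes and their extended codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~8, 2017.
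\bibitem{general} R. Sugiura, Y. Kamamoto, and T. Moriya, ``General form of almost instantaneous fixed-to-variable-length codes,'' arXiv:2203.08437, 2022.
\bibitem{fujita} R. Fujita, K. Iwata, and H. Yamamoto, ``An iterative algorithm to optimize the average performance of Markov chains with finite states,'' in \emph{Proc. IEEE ISIT}, 2019.
\bibitem{howard} R.~A. Howard, \emph{Dynamic Programming and Markov Processes}. MIT Press, 1960.
\bibitem{puterman} M.~L. Puterman, \emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}. Wiley, 1994.
\bibitem{source} R. Sugiura, M. Nishino, N. Yasuda, Y. Kamamoto, and T. Moriya, ``Optimal construction of $N$-bit-delay almost instantaneous fixed-to-variable-length codes,'' arXiv:2311.02797, 2023.
\bibitem{dgz} R.~H. Dolatabadi, M.~J. Golin, and A. Zamani, ``Better algorithms for constructing minimum cost Markov chains and AIFV codes,'' arXiv:2405.06831, 2024.
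\bibitem{polytope} M.~J. Golin and A.~J.~L. Patupat, ``The Markov-chain polytope with applications to binary AIFV-$m$ coding,'' arXiv:2401.11622, 2024.
\bibitem{levin} D.~A. Levin and Y. Peres, \emph{Markov Chains and Mixing Times}, 2nd ed. American Mathematical Society, 2017.
\bibitem{hi1} K. Hashimoto and K. Iwata, ``Properties of $k$-bit delay decodable codes,'' arXiv:2306.07563, 2023.
\bibitem{hi2} K. Hashimoto and K. Iwata, ``Reduction of sufficient number of code tables of $k$-bit delay decodable codes,'' arXiv:2409.13287, 2024.
\end{thebibliography}

\end{document}
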